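\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ups}{\Upsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}

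\title[Non-decaying shell-matrix potentials]{The sharp spectral transition for non-decaying shell-matrix potentials and the localization length of wide strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider discrete operators with a shell structure and place an independent GOE matrix of fixed, arbitrary strength on every shell. For shell sizes $s_n\to\infty$ we prove that the bulk spectrum is purely absolutely continuous, with infinite multiplicity, if $\sum 1/s_n<\infty$, and singular otherwise. In the second case the minimal products of transfer matrices have squared norm $\exp((\gamma(E)+o(1))\sum_{k\le n}1/s_k)$, where $\gamma$ is an explicit inverse Drude conductivity. The bulk spectrum is pure point below two-dimensional growth. At two-dimensional growth an explicit edge separates point spectrum from singular continuous spectrum. This applies to $\ZZ^d$ and to stair-like graphs of any real dimension $d>1$. For constant width $s$ the model is a random band matrix. There we show that, at fixed coupling, the $j$-th smallest positive Lyapunov exponent is $(j\gamma(E)/2+o(1))/s$. This gives the localization length with its exact constant and confirms the equidistant spectrum predicted by Dorokhov.
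\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The basic model}
Let $\GG$ be a countable set, divided into finite non-empty shells $S_0,S_1,\dots$ of sizes $s_n$, and let $P_n$ be the orthogonal projection of $\ell^2(\GG)$ onto $\ell^2(S_n)$. Let $H_0$ be a bounded real symmetric operator with $P_jH_0P_k=0$ for $|j-k|\ge2$. In the terminology of Sadel \cite{Sa-Tr}, the shells form a quasi-spherical partition. We study the self-adjoint random operator
\begin{equation}\label{eq-H}
H=H_0+\lambda\bigoplus_{n\ge0}V_n,\qquad\lambda>0 .
\end{equation}
The $V_n$ are independent GOE matrices on $\ell^2(S_n)$. Thus they are real symmetric, and their entries on and above the diagonal are independent centered Gaussians of variance $(1+\delta_{xy})/s_n$. The norm of $V_n$ is close to $2$ for large $s_n$, so the potential does not decay.

A basic problem in the theory of disordered systems is how the growth of the underlying graph decides between localized and extended states. For the Anderson model, which has a diagonal potential, absolutely continuous (a.c.) spectrum was first found on trees \cite{Kl}. For the uniform single-site law, two recent preprints \cite{OA3,OA2} give proofs of a.c.\ spectrum at weak disorder on $\ZZ^d$, $d\ge3$, and of pure point spectrum on $\ZZ^2$. They do not concern the threshold between these dimensions. Sadel \cite{Sa-AT} located such a threshold for antitrees, at energies outside the range of the potential. There a single channel propagates and feels an effectively decaying potential, as in the one-dimensional models of \cite{KLS}.

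The sets of transfer matrices of \cite{Sa-Tr} were designed to reach models with a growing number of channels, between antitrees and the Anderson model on $\ZZ^d$. They give a.c.\ spectrum for shell-matrix potentials on stair-like graphs \cite{Sa-Tr}, and its multiplicity is infinite \cite{BST}. These results, like those for strips \cite{FHS,GS}, require $\sum\EE\|V_n\|^2<\infty$. Under this condition the total amount of scattering along a wire is finite. In \eqref{eq-H} a wave is scattered between all channels in every shell, and the expected motion is diffusive. We determine the spectral type in this regime for every $\lambda>0$. It is governed by the classical resistance
\[
R_n=\sum_{k=0}^n\frac1{s_k}.
\]

For constant width $s_n=s$, the operator \eqref{eq-H} is the block Anderson model, a form of Wegner's orbital model and a standard example of a random band matrix. Physicists predict that its localization length is a specific multiple of $s$ shells, that is, of $s^2$ sites, and that its small Lyapunov exponents are equally spaced \cite{Do,EL,FM}. For this and closely related ensembles the order of magnitude is now understood. Delocalization below $s^{2-\varepsilon}$ sites is due to Yau and Yin \cite{YY}, see also \cite{ER}. Localization on the scale $s^2$ is due to Drogin \cite{Dr}. Yin \cite{Yin} determines the length at arbitrary coupling up to factors $s^{\pm\varepsilon}$. The finer results that we know of concern weak coupling limits at fixed width \cite{BdR,RSB,SSB} or a continuum model \cite{Gr}. We obtain the exact asymptotics at fixed coupling as $s\to\infty$.

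The proof replaces all shells by a self-consistent absorbing medium and then restores them one at a time, from the inside out. Within a shell we run a matrix Brownian motion and remove the absorption at the rate that cancels the drift of the resolvent. This is the method of characteristics of random matrix theory \cite{vSW,YY}. Removing absorbers successively and comparing with a classical network is also a theme of \cite{OA2}, and \cite{Sab} uses a Brownian interpolation for Cauchy potentials. The benefit of the radial order is that the current shell always touches the absorbing medium. Its block of the resolvent is then bounded at real energies, for every realization. The two main estimates show that the self-consistency error stays of order $1/s_n$ (Proposition~\ref{prop-contr}) and identify the remaining noise with a classical resistance (Proposition~\ref{prop-block}). Both are uniform in the shells already restored.

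\subsection{Assumptions on the shells}
We write $A_{jk}=P_jAP_k$, $\av A_k=s_k^{-1}\tr A_{kk}$ and $\im A=(A-A^*)/2i$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. Symbols such as $P_{>n}$ denote sums of shell projections. Put
\[
W_n=P_nH_0P_{n-1},\qquad G^0(w)=(H_0-w)^{-1}.
\]

\noindent{\bf Assumptions:}\\
{\bf (A1)} There is $c_0>0$ with $\|W_n\phi\|\ge c_0\|\phi\|$ for all $n\ge1$ and $\phi\in\ell^2(S_{n-1})$. Moreover $s_{n+1}/s_n\to1$.\\
{\bf (A2)} For every $w$ in the upper half plane $\CC^+$ and every $j\in\ZZ$ the following limits exist:
\[
m^0(w)=\lim_{k\to\infty}\av{G^0(w)}_k,\qquad
\tau_j(w)=\lim_{k\to\infty}s_k^{-1}\|G^0(w)_{k+j,k}\|_2^2 .
\]

By (A1) the sequence $s_n$ is non-decreasing and grows subexponentially. The limits in (A2) are locally uniform by equicontinuity. Both assumptions are in force throughout.

\subsection{Mean-field data and minimal solutions}
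The function $m^0$ is the Stieltjes transform of a compactly supported probability measure. Let $m$ be the Stieltjes transform of its free convolution with the semicircle law of variance $\lambda^2$, so that
\begin{equation}\label{eq-m}
m(z)=m^0(w(z)),\qquad w(z)=z+\lambda^2m(z).
\end{equation}
By \cite{Bi}, $m$ extends continuously to $\RR$. The {\it bulk} is the open set
\[
I=\{E\in\RR:\im m(E)>0\}.
\]
For $E\in I$ and $w=w(E)$ define
\begin{equation}\label{eq-gamma}
\gamma(E)=\Big((\im w)^2\sum_{j\in\ZZ}j^2\tau_j(w)\Big)^{-1}.
\end{equation}
Up to normalization, the bracket is the Kubo formula for the radial Drude conductivity. By Lemma~\ref{lem-apriori} below, $\tau_j$ decays exponentially and $\tau_1>0$. Hence $\gamma$ is positive, finite and continuous on $I$.

Fix a root $o\in S_0$ and put
\[
\Nn_n(E)=\min\big\{\|P_n\phi\|^2+\|P_{n+1}\phi\|^2:\ P_{\le n}(H-E)\phi=0,\ \phi(o)=1\big\}.
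\]
Up to bounded factors, this is the minimal squared norm of a product of transfer matrices applied to the Dirichlet vector. It is the quantity in the spectral averaging formula \cite[Theorem~1]{Sa-Tr}.

\section{Main Results}

\subsection{Spectral theory}

\begin{Theo}\label{Theo-ac}
Let $s_n\to\infty$ and $\lambda>0$. Almost surely $I\subset\spec(H)$, and the following holds.
\begin{enumerate}[{\rm (i)}]
\item If $\sum1/s_n<\infty$, the spectrum in $I$ is purely absolutely continuous, with infinite multiplicity at almost every energy.
\item If $\sum1/s_n=\infty$, there is no absolutely continuous spectrum in $I$.
\end{enumerate}
\end{Theo}

Part (ii) comes from an exact growth law.

\begin{Theo}\label{Theo-growth}
Let $s_n\to\infty$ and $\sum1/s_n=\infty$. For every $E\in I$, almost surely,
\[
\lim_{n\to\infty}\frac{\log\Nn_n(E)}{R_n}=\gamma(E).
\]
\end{Theo}

The same function determines the type of the singular spectrum.

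\begin{Theo}\label{Theo-sing}
Let $s_n\to\infty$ and $s_n/n\to\sigma\in[0,\infty)$. Almost surely, the spectrum of $H$ is pure point in $\{E\in I:\gamma(E)>2\sigma\}$ and purely singular continuous in $\{E\in I:\gamma(E)<2\sigma\}$.
\end{Theo}

\begin{rem}
{\rm (i)} The edge in Theorem~\ref{Theo-sing} lies where $\Nn_n\approx n^2$. For one propagating channel it lies where $\Nn_n\approx n$, cf.\ \cite{KLS,Sa-AT}. The difference reflects the diffusive time $n^2$ needed to reach the $n$-th shell.\\
{\rm (ii)} The proofs use that $V_n$ is a full Gaussian matrix, and they do not cover diagonal disorder. We make no claim outside $I$, and Theorem~\ref{Theo-sing} leaves out the level set $\{\gamma=2\sigma\}$.
\end{rem}

\subsection{Strips, stair-like graphs and lattices}\label{sub-models}
Let $S_n=\{n\}\times\{1,\dots,s_n\}$, where $s_n$ is non-decreasing and $s_{n+1}/s_n\to1$. Let $(H_0\psi)(n,j)=-\psi(n-1,j)-\psi(n+1,j)$, with the value zero at sites outside $\GG$. This is the stair-like graph of \cite{Sa-Tr} with identical wires. For $E\in I$ write $w(E)=-2\cosh(r-i\theta)$ with $r>0$ and $\theta=\theta(E)\in(0,\pi)$. Then \eqref{eq-m} and \eqref{eq-gamma} become
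\begin{equation}\label{eq-explicit}
\lambda^2=4\tanh r\,(\sinh^2r+\sin^2\theta),\quad
E=-2\cos\theta\,\frac{\cosh2r}{\cosh r},\quad
\gamma(E)=\frac{\lambda^2}{2\sin^2\theta}.
\end{equation}

First let $s_n=s$ be constant. Denote by $L_1(s,E)\le\dots\le L_s(s,E)$ the $s$ largest Lyapunov exponents of the symplectic transfer matrices
\[
\begin{pmatrix}\lambda V_n-E&-\one\\ \one&0\end{pmatrix}.
\]
They are non-negative, and $1/L_1$ is the localization length, measured in shells.

\begin{Theo}\label{Theo-strip}
For every $\lambda>0$, every $E\in I$ and every $j\ge1$,
\[
\lim_{s\to\infty}s\,L_j(s,E)=\frac{j\,\lambda^2}{4\sin^2\theta(E)} .
\]
In particular, the localization length at $E=0$ is $(4+o(1))\,s/\lambda^2$.
\end{Theo}

Next let $s_n=\lceil\sigma(n+1)^{d-1}\rceil$ with $\sigma>0$ and real $d>1$. By Theorems~\ref{Theo-ac} and \ref{Theo-sing}, the spectrum in $I$ is purely a.c.\ for $d>2$ and pure point for $d<2$. For $d=2$ it is singular continuous where $4\sigma\sin^2\theta>\lambda^2$, and pure point where $4\sigma\sin^2\theta<\lambda^2$.

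Finally let $\GG=\ZZ^d$ with $d\ge2$, let $S_n=\{\|x\|_\infty=n\}$, and let $-H_0$ be the adjacency operator. With $e(p)=-2\sum_i\cos p_i$ one has
\begin{equation}\label{eq-Zd}
\frac1{\gamma(E)}=\int_{[-\pi,\pi]^d}\frac{4\sin^2p_1\,(\im w)^2}{|e(p)-w|^4}\,\frac{dp}{(2\pi)^d}.
\end{equation}

\begin{Theo}\label{Theo-Zd}
For every $\lambda>0$ the following holds almost surely. If $d\ge3$, the spectrum in $I$ is purely a.c.\ with infinite multiplicity. If $d=2$, it is singular continuous where $\gamma<16$ and pure point where $\gamma>16$. For $d=2$, every $E\in(-4,4)$ belongs to the first region when $\lambda$ is small enough, and all of $I$ belongs to the second when $\lambda>8$.
\end{Theo}

\section{Resolvents with an absorbing exterior}

Fix a compact interval $J\subset I$. Choose $\eta_0>0$ such that $\im m$ is bounded below on $\Zz=\{z=E+i\eta:E\in J,\ 0\le\eta\le\eta_0\}$. Constants $c,C>0$ may depend on $\lambda$, $J$, $c_0$, $\|H_0\|$, and on the limits and rates of convergence in (A1) and (A2). They are uniform in $z\in\Zz$. {\it For strips they are therefore independent of the width.}

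We consider inverses $G=(H_0-Z)^{-1}$, where $Z=\bigoplus Z_j$ with $Z_j=Z_j^\top$ and $\im Z_j\ge0$. They satisfy $G=G^\top$ and the Ward identity
\begin{equation}\label{eq-ward}
\im G=G^*(\im Z)G .
\end{equation}
If $G'=(H_0-Z')^{-1}$ and $\chi$ is a sum of shell projections, then
\begin{equation}\label{eq-cut}
G\chi-\chi G'=G\big([\chi,H_0]+\chi(Z-Z')\big)G' .
\end{equation}
Call $Z$ {\it absorbing beyond $k$} if, for all $j>k$, the block $Z_j$ is a scalar $w_j$ with $|w_j|\le C$ and $\im w_j\ge c$.

\begin{lemma}\label{lem-apriori}
There is $a_0>0$ such that, if $Z$ is absorbing beyond $k$, then $G$ exists and has the following properties.
\begin{enumerate}[{\rm (i)}]
\item $\|P_{>n}GP_{>n}\|\le C^{k-n}\prod_{j=n+2}^k(1+\|Z_j\|)^2$ for $-1\le n<k$.
\item There are matrices $\Theta_j$, $j\ge k$, independent of $Z_0,\dots,Z_k$, such that $\|\Theta_j\|\le Ce^{-a_0(j-k)}$, and every $\psi\in\ell^2(\GG)$ with $P_{>k}(H_0-Z)\psi=0$ satisfies
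\[
P_j\psi=\Theta_jP_k\psi,\qquad\|P_{k+1}\psi\|\ge c\|P_k\psi\| .
\]
\item For $i,j\ge k$ the matrix $G_{ij}-\Theta_iG_{kk}\Theta_j^\top$ is independent of $Z_0,\dots,Z_k$, and $\|G_{ij}\|\le Ce^{-a_0|i-j|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(H_0-Z)\psi=\phi=P_{>n}\phi$. Pairing with $\psi$ and taking imaginary parts gives $c\|P_{>k}\psi\|^2\le\|\phi\|\,\|P_{>n}\psi\|$. The equation in the shell $j+1$ and (A1) give
\[
c_0\|P_j\psi\|\le\|\phi\|+C(1+\|Z_{j+1}\|)\,\|P_{>j}\psi\| .
\]
Use this for $j=k,k-1,\dots,n+1$. We obtain $\|P_{>n}\psi\|\le\Lambda(\|\phi\|+\|P_{>k}\psi\|)$ with $\Lambda=C^{k-n}\prod_{j=n+2}^k(1+\|Z_j\|)$, and so $\|P_{>n}\psi\|\le C\Lambda^2\|\phi\|$. For $n=-1$ this shows that $H_0-Z$ is bounded below. So is its adjoint, which is its complex conjugate. This proves invertibility and (i).

Let $G^+$ be the inverse of the restriction of $H_0-Z$ to the shells $j>k$. That restriction is bounded and has imaginary part at most $-c$. Hence $\im G^+\ge c$, and the Combes--Thomas argument gives $\|G^+_{ij}\|\le Ce^{-a_0|i-j|}$. Put $\Theta_k=\one$ and $\Theta_j=-P_jG^+W_{k+1}$. The matrix $\Theta_{k+1}$ is bounded below by (A1) and $\im G^+_{k+1,k+1}\ge c$. This proves (ii). Part (iii) follows from the Schur complement formula $G_{ij}=G^+_{ij}+\Theta_iG_{kk}\Theta_j^\top$ and from (i) with $n=k-1$.
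\end{proof}

The next lemma is the source of stability at real energies. For a sequence $x$ on an interval $\Jj\subset\NN_0$ put $|x|_s^2=\sum_ks_k|x_k|^2$. Call $A=A^\top$ {\it $\varepsilon$-admissible on $\Jj$} if $\im A\ge0$ and there are $v_j>0$ with
\[
\lambda^2\sum_{j\in\Jj}\|A_{kj}\|_2^2\,v_j\le(1+\varepsilon)s_kv_k\qquad(k\in\Jj).
\]
By the Schur test this implies
\begin{equation}\label{eq-schur}
\lambda^2\sum_{j,k\in\Jj}\|A_{kj}\|_2^2\,|x_k|\,|x_j|\le(1+\varepsilon)|x|_s^2,
\qquad\|A_{kj}\|_2^2\le C\sqrt{s_js_k}.
\end{equation}

\begin{lemma}\label{lem-stab}
Suppose that $\im\av B_k\ge c_1>0$ and $\|B_{jk}\|\le C_1e^{-a_0|j-k|}$ on $\Jj$. There are $\varepsilon,C>0$ and $0<a\le a_0/2$, depending only on $c_1,C_1,a_0,\lambda$, with the following property. Let $A$ and $B$ be $\varepsilon$-admissible on $\Jj$, let $0<\rho_k\le1$, and let
\[
x_k/\rho_k=f_k+\lambda^2\sum_{j\in\Jj}\av{AP_jB}_k\,x_j\qquad(k\in\Jj).
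\]
If $d_k>0$ are weights with $|\log(d_{k+1}/d_k)|\le a$ and $|dx|_s<\infty$, then $|dx|_s\le C|df|_s$.
\end{lemma}

\begin{proof}
Put $y=dx$, multiply the equation by $s_kd_k\bar y_k$ and sum. This gives
\[
|y|_s^2\le|y|_s|df|_s+\lambda^2\re\sum_{j,k}\bar y_ky_j\,\frac{d_k}{d_j}\tr(A_{kj}B_{jk}).
\]
We have $|d_k/d_j-1|\le e^{a|j-k|}-1$ and $\|B_{jk}\|_2^2\le C_1^2\sqrt{s_js_k}\,e^{-2a_0|j-k|}$. By the Cauchy--Schwarz inequality and \eqref{eq-schur}, replacing $d_k/d_j$ by $1$ costs at most $Ca|y|_s^2$. For $j\ne k$ use $2|\tr(A_{kj}B_{jk})|\le\|A_{kj}\|_2^2+\|B_{jk}\|_2^2$. On the diagonal there is a gain:
\[
2\re\tr(A_{kk}B_{kk})=\|A_{kk}\|_2^2+\|B_{kk}\|_2^2-\|A_{kk}-B_{kk}^*\|_2^2 .
\]
Indeed, the last norm squared is at least $s_k(\im\av A_k+\im\av B_k)^2\ge c_1^2s_k$. With \eqref{eq-schur} we arrive at
\[
|y|_s^2\le|y|_s|df|_s+\big(1+\varepsilon+Ca-\tfrac12\lambda^2c_1^2\big)|y|_s^2 .
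\]
Choose $\varepsilon$ and $a$ small.
\end{proof}

We now define the absorbing medium. By \cite{HRS}, applied to the positive map $A\mapsto\lambda^2\sum_j\av A_jP_j$, for $z\in\CC^+$ there is a unique bounded operator $M$ with strictly positive imaginary part such that
\begin{equation}\label{eq-MDE}
M=\Big(H_0-z-\lambda^2\sum_jm_jP_j\Big)^{-1},\qquad m_j=\av M_j .
\end{equation}
It is analytic in $z$. By \eqref{eq-ward}, $M$ is $0$-admissible on $\NN_0$ with $v_j=\im m_j$. In particular $|m_j|\le1/\lambda$.

\begin{lemma}
As $k\to\infty$, $m_k(z)\to m(z)$ uniformly on $\Zz\setminus\RR$.
\end{lemma}

\begin{proof}
Let $B=G^0(w(z))$ and $h_k=m_k-m$. The resolvent identity gives
\[
h_k=\av B_k-m+\lambda^2\sum_j\av{MP_jB}_k\,h_j .
\]
By (A2) and \eqref{eq-m}, $\av B_k\to m$ uniformly. Since $\im w\ge\lambda^2\im m$, identity \eqref{eq-ward} shows that $B$ is $\varepsilon$-admissible, with $v_j=1$, on a fixed half-line $\Jj$. Collect $\av B_k-m$ and the finitely many terms with $j\notin\Jj$ into $f_k$. Then $f_k\to0$ uniformly, by \eqref{eq-schur} and the exponential decay of $B$. Lemma~\ref{lem-stab} with $d_j=e^{-a|j-k|}$ yields
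\[
|h_k|^2\le C\sum_{j\in\Jj}e^{-2a|j-k|}\frac{s_j}{s_k}|f_j|^2 .
\]
This tends to zero because $s_{j+1}/s_j\to1$.
\end{proof}

Fix $n_0$ such that $\im m_j\ge c$ for $j\ge n_0$. For real $E\in J$, define $m_j(E)$ as a limit along a sequence $\eta\downarrow0$ for which all $m_j(E+i\eta)$ converge. For almost every $E$ no subsequence is needed. By Lemma~\ref{lem-apriori}(i) the operators $M(E+i\eta)$ are uniformly bounded. Hence they converge strongly along the sequence, and \eqref{eq-MDE} holds on all of $\Zz$.

\section{Restoring the shells one at a time}

Let $V_j(\rho)$, $0\le\rho\le1$, be independent symmetric matrix Brownian motions with $V_j(1)=V_j$. For $t\ge n_0$ put $\rho_j=\min\{1,(t-j+1)_+\}$ and
\[
H_t=H_0+\sum_j\big(\lambda V_j(\rho_j)-\lambda^2(1-\rho_j)m_jP_j\big),\qquad G_t=(H_t-z)^{-1}.
\]
In formulas involving $t$, the letter $k$ denotes the current shell $\lceil t\rceil$. Lemma~\ref{lem-apriori} applies to $G_t$ with this $k$. Thus $G_t$ exists for all $z\in\Zz$, and $\|(G_t)_{kk}\|\le C$. The Ward identity reads
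\begin{equation}\label{eq-Gamma}
\im G_t=G_t^*(\Gamma_t+\eta)G_t,\qquad\Gamma_t=\lambda^2\sum_j(1-\rho_j)\im m_j\,P_j .
\end{equation}
For fixed $z\in\CC^+$, identity \eqref{eq-cut} and the Combes--Thomas bound give
\begin{equation}\label{eq-CT}
\big\|P_j\big((H-z)^{-1}-G_n\big)P_j\big\|\le C_ze^{-c_z(n-j)}\qquad(j\le n).
\end{equation}

The covariance of the GOE is expressed by
\begin{equation}\label{eq-cov}
\EE\,V_jQV_j=\av Q_jP_j+s_j^{-1}Q_{jj}^\top .
\end{equation}
Define the self-consistency errors $\delta_j(t)=\av{G_t}_j-m_j$. It\^o's formula gives
\begin{equation}\label{eq-Ito}
dG_t=-\lambda\,G_t\,dV_k\,G_t+\lambda^2G_t\big(\delta_kP_k+s_k^{-1}(G_t)_{kk}\big)G_t\,dt .
\end{equation}
At integer times we measure the errors by
\[
\Delta_n=\Big(\sum_{j>n}e^{2a(j-n)}|\delta_j(n)|^2\Big)^{1/2},
\]
where $a$ is given by Lemma~\ref{lem-stab} for the constants of Lemma~\ref{lem-apriori}(iii) and $c_1=\frac12\inf_{j\ge n_0,\,z\in\Zz}\im m_j$. Comparing $G_n$ with $M$ by \eqref{eq-cut}, with $\chi=P_{>n+1}$, gives $|\delta_j(n)|\le Ce^{-2a_0(j-n)}$. So $\Delta_n\le C$. Moreover, by \eqref{eq-Gamma} there is a constant $\Delta_*>0$ such that, if $\Delta_n\le\Delta_*$, then $G_n$ satisfies the hypotheses on $B$ in Lemma~\ref{lem-stab} on the shells $j>n$, with $v_j=\im m_j$.

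Let $\Ff_n$ be the $\sigma$-algebra of the process up to time $n$, and let $\EE_n$ be the conditional expectation. We write $Y=O_\ell(\vartheta)$ if $(\EE_n\|Y\|^p)^{1/p}\le C_{\ell,p}\vartheta$ for every $p<\infty$. Constants without the index $\ell$ do not depend on $\ell$. All moments of $\|V_j(\rho)\|$ are bounded uniformly in $s_j$. Therefore Lemma~\ref{lem-apriori}(i) gives
\begin{equation}\label{eq-window}
P_{>n}G_tP_{>n}=O_\ell(1)\qquad(n\le t\le n+\ell).
\end{equation}
We will combine this with the Gaussian Poincar\'e inequality $\|f-\EE f\|_{L^p}\le C_p\|\nabla f\|_{L^p}$, applied to $V_{n+1},\dots,V_{n+\ell}$. It shows that a normalized shell trace of a product of the operators \eqref{eq-window}, their adjoints and bounded $\Ff_n$-measurable matrices differs from its conditional mean by $O_\ell(1/s_n)$. For a matrix element between $\Ff_n$-measurable unit vectors the difference is $O_\ell(s_n^{-1/2})$.

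\begin{lemma}\label{lem-delta}
For $n\le t\le n+\ell$ and $n<j\le n+\ell$ one has $\delta_j(t)=O_\ell(\Delta_n+1/s_n)$.
\end{lemma}

\begin{proof}
Let $j\ge k$. By \eqref{eq-Ito} and Lemma~\ref{lem-apriori}(iii), the drift of $\delta_j$ is at most $Ce^{-2a_0(j-k)}(|\delta_k|+1/s_k)$. Its quadratic variation grows at rate at most $Ce^{-4a_0(j-k)}/s_k^2$. Apply Gronwall's lemma for $j=k$ and insert the result for $j>k$. Conditionally on $\Ff_{k-1}$, this bounds the $L^p$ norms of $\delta_k(t)$ and $\Delta_k$ by $C_p(\Delta_{k-1}+1/s_k)$. Iterate this at most $\ell$ times. For $n<j<k$ the same bounds on drift and quadratic variation hold with coefficients $O_\ell(1)$, by \eqref{eq-window}. H\"older's inequality completes the proof.
\end{proof}

Over a sufficiently long stretch of shells the errors contract, whatever their initial size.

\begin{prop}\label{prop-contr}
There are $\ell_0$ and $n_1$ such that, for all $n\ge n_1$ and $2\le p<\infty$,
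\[
\big(\EE_n\Delta_{n+\ell_0}^p\big)^{1/p}\le\tfrac12\Delta_n+C_p/s_n .
\]
\end{prop}

\begin{proof}
Fix $\ell$ and put $N=n+\ell$, $\Jj=\{n+1,\dots,N\}$, $s=s_n$ and $B=G_n$. Take $n$ so large that $s_N\le2s$. Since $\Delta_N\le C$, we may assume that $s$ is larger than any given function of $\ell$.

{\it Step 1: a deterministic approximation.} For $0<\vartheta\le1$ define
\begin{gather*}
\hat G=(H_N-z-i\vartheta P_\Jj)^{-1},\qquad h_j=\EE_n\av{\hat G}_j-m_j,\\
A=\Big(H_n-z-\sum_{j\in\Jj}(\lambda^2h_j+i\vartheta)P_j\Big)^{-1}.
\end{gather*}
As $\im(m_j+h_j)\ge0$, Lemma~\ref{lem-apriori} applies to $\hat G$ and $A$, and both obey \eqref{eq-window}. We have
\[
\hat G=A-A\sum_{j\in\Jj}\big(\lambda V_j+\lambda^2(m_j+h_j)P_j\big)\hat G .
\]
Gaussian integration by parts and \eqref{eq-cov} give
\[
\EE_nV_j\hat G=-\lambda\,\EE_n\big(\av{\hat G}_jP_j\hat G+s_j^{-1}\hat G_{jj}\hat G\big).
\]
By the concentration of $\av{\hat G}_j$ it follows that
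\begin{equation}\label{eq-SD}
\|P_{>n}(\EE_n\hat G-A)P_{>n}\|\le K_\ell/s,
\end{equation}
where $K_\ell$ does not depend on $\vartheta$. Now choose $\vartheta=\lambda^2K_\ell/s$, and put $v_j=\lambda^2\im(m_j+h_j)+\vartheta$. Then $v_j\ge\lambda^2\im\av A_j$. For $j\in\Jj$ the Ward identity yields
\[
\sum_{i\in\Jj}v_i\|A_{ji}\|_2^2+c\sum_{i>N}\|A_{ji}\|_2^2\le s_j\im\av A_j\le s_jv_j/\lambda^2 .
\]
Thus $A$ is $0$-admissible on $\Jj$. This implies $|\av A_j|\le1/\lambda$, and therefore
\begin{equation}\label{eq-Abound}
|h_j|\le C,\qquad\|A_{ji}\|_2^2\le Cs\qquad(j\in\Jj,\ i>n),
\end{equation}
with $C$ independent of $\ell$.

{\it Step 2: the errors in $\Jj$.} We claim that
\begin{equation}\label{eq-h}
\Big(\sum_{j\in\Jj}e^{2a(j-n)}|h_j|^2\Big)^{1/2}\le C\Delta_n+C_\ell/s .
\end{equation}
For every $i>n$ the resolvent identity gives
\begin{equation}\label{eq-AB}
\av A_i-m_i=\delta_i(n)+\sum_{j\in\Jj}\av{AP_jB}_i\,(\lambda^2h_j+\mathrm i\vartheta).
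\end{equation}
For $i\in\Jj$ the left side is $h_i+O_\ell(1/s)$. If $\Delta_n\le\Delta_*$, then \eqref{eq-h} follows from Lemma~\ref{lem-stab}.

If $\Delta_n>\Delta_*$, compare $A$ with $M$ instead. Use \eqref{eq-cut} with $\chi=P_{>n+1}$. The commutator involves only the shells $n+1$ and $n+2$. With \eqref{eq-Abound} we obtain, for $n+2\le i\le N$,
\[
h_i=f_i+\lambda^2\sum_{j=n+2}^N\av{AP_jM}_i\,h_j,\qquad|f_i|\le Ce^{-a_0(i-n)}+C_\ell/s .
\]
Since $M$ is $0$-admissible, Lemma~\ref{lem-stab} bounds the left side of \eqref{eq-h} by $C+C_\ell/s$. As $\Delta_n>\Delta_*$, this proves the claim.

{\it Step 3: the errors beyond $\Jj$.} Let $i>N$. By \eqref{eq-Abound}, $|\av{AP_jB}_i|\le Ce^{-a_0(i-j)}$ for $j\in\Jj$. So \eqref{eq-AB}, \eqref{eq-h} and Young's inequality give
\[
\Big(\sum_{i>N}e^{2a(i-N)}|\av A_i-m_i|^2\Big)^{1/2}\le Ce^{-a\ell}\Delta_n+C_\ell/s .
\]
By Lemma~\ref{lem-apriori}(iii),
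\[
\av{G_N-A}_i=s_i^{-1}\tr\big(\Theta_i^\top\Theta_i\,(G_N-A)_{NN}\big).
\]
Split $G_N-A$ into $G_N-\hat G$, $\hat G-\EE_n\hat G$ and $\EE_n\hat G-A$. Each part contributes $O_\ell(e^{-2a_0(i-N)}/s)$. The reasons are, respectively, the choice of $\vartheta$, the Poincar\'e inequality and \eqref{eq-SD}. Finally choose $\ell=\ell_0$ with $Ce^{-a\ell_0}\le1/2$.
\end{proof}

Iterating the proposition and using $s_{n+\ell_0}/s_n\to1$ and Lemma~\ref{lem-delta}, we obtain for every $p<\infty$
\begin{equation}\label{eq-mom}
\sup_{z\in\Zz}\ \sup_n\ s_n\|\Delta_n\|_{L^p}<\infty,\qquad
\sup_{z\in\Zz}\ \sup_t\ s_k\|\delta_k(t)\|_{L^p}<\infty .
\end{equation}

\section{The scaling law for the Weyl matrix}

Let $\Ups$ be a real matrix with $q$ linearly independent columns, all supported in one shell $S_{j_0}$. Constants may now depend on $q$. For $t\ge t_0=\max\{j_0,n_0\}$ define
\[
\Psi_t=G_t\Ups,\qquad g_t=\Ups^\top G_t\Ups,\qquad X_t=\im g_t=\Psi_t^*(\Gamma_t+\eta)\Psi_t .
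\]
The matrix $X_t$ is real symmetric. We also need
\[
U_t=\Psi_t^*P_k\Psi_t,\quad F_t=\Psi_t^*\Gamma_t\Psi_t,\quad
b_t=\Psi_t^\top P_k\Psi_t,\quad b_t'=\Psi_t^\top(G_t)_{kk}\Psi_t .
\]
Here $F_t$ is the flux into the absorbing medium. By Lemma~\ref{lem-apriori}(ii),
\begin{equation}\label{eq-UF}
cF_t\le U_t\le CF_t\le CX_t,\qquad\text{and $F_t=X_t$ if $\eta=0$.}
\end{equation}
For fixed $z$, almost surely $F_t>0$ for all $t$. Indeed, if $F_tv=0$, then $\Psi_tv$ has finite support. By (A1) it is supported in the shells $j<j_0$. Almost surely $z$ is not an eigenvalue of the restriction of $H$ to these shells. So $\Psi_tv=0$ and $v=0$.

By \eqref{eq-Ito},
\begin{equation}\label{eq-dg}
dg_t=-\lambda\Psi_t^\top dV_k\,\Psi_t+\lambda^2\big(\delta_kb_t+s_k^{-1}b_t'\big)dt .
\end{equation}
A tilde will denote multiplication by $X_t^{-1/2}$ on both sides. Put
\[
\alpha_t=\tfrac14\lambda^2\big((\tr\tilde U_t)^2+\tr\tilde U_t^2\big),\qquad
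\beta_t=\|\tilde b_t\|^2+\|\tilde b_t'\|^2 .
\]
Both are bounded by $C$, by \eqref{eq-UF}. For vectors $\phi,\psi$ on $S_k$ one has
\begin{align*}
s_k\,\EE|\phi^\top V_k\psi|^2&=\|\phi\|^2\|\psi\|^2+|\phi^*\psi|^2,\\
s_k\,\EE(\phi^\top V_k\psi)^2&=(\phi^\top\phi)(\psi^\top\psi)+(\phi^\top\psi)^2 .
\end{align*}
Apply this to the columns of $P_k\Psi_tX_t^{-1/2}$ and use $2(\im\zeta)^2=|\zeta|^2-\re\zeta^2$. It\^o's formula then gives
\begin{equation}\label{eq-logdet}
d\log\det X_t=d\Mm_t-\frac{\alpha_t+\epsilon_t}{s_k}\,dt,\qquad
|\epsilon_t|\le C(1+s_k|\delta_k|)\,\beta_t^{1/2}.
\end{equation}
Here $\Mm$ is a martingale whose quadratic variation grows at rate at most $C/s_k$.

We now show that $\beta_t$ is negligible on average and that $\alpha_t$ has the mean value
\[
\gamma_q=\tfrac12q(q+1)\,\gamma(E).
\]

\begin{prop}\label{prop-block}
Fix $E\in J$. For each $\ell$ there is $n(\ell)$ such that the following holds when $n\ge t_0$, $\min\{n,s_n\}\ge n(\ell)$ and $\eta\le1/n(\ell)$. First,
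\[
\EE_n\int_n^{n+\ell}\beta_t\,dt\le C+C_\ell\Delta_n .
\]
Second, if $\eta=0$, then
\[
\EE_n\Big|\int_n^{n+\ell}\alpha_t\,dt-\ell\gamma_q\Big|\le C\sqrt\ell+C_\ell\Delta_n .
\]
If $\eta>0$ and $q=1$, the second bound holds with the positive part in place of the absolute value.
\end{prop}

\begin{proof}
The left sides are at most $C\ell$. So it suffices to bound their upper limits by $C$ and $C\sqrt\ell$ along any sequence of conditioned configurations for which $\ell$ is fixed and $\Delta_n+1/n+1/s_n+\eta\to0$. For strips the width may vary along the sequence. Below, $o(1)$ refers to this limit. It is understood in every conditional $L^p$ norm, uniformly in $t\in[n,n+\ell]$.

Put $\Jj=\{n+1,\dots,n+\ell\}$, $B=G_n$ and $G=G_t$. Then
\begin{equation}\label{eq-GB}
G=B-B\sum_{j\in\Jj}\big(\lambda V_j(\rho_j)+\lambda^2\rho_jm_jP_j\big)G .
\end{equation}
Replacing $\Ups$ by $\Ups X_n^{-1/2}$ does not change $\alpha_t$ or $\beta_t$, so we may assume $X_n=\one$. By \eqref{eq-UF} and Lemma~\ref{lem-apriori}(ii),
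\begin{equation}\label{eq-source}
\|P_jB\Ups\|\le Ce^{-a_0(j-n)}\qquad(j>n).
\end{equation}
The transpose of \eqref{eq-GB} now gives $P_\Jj\Psi_t=O_\ell(1)$. By Lemma~\ref{lem-delta}, $\delta_j(t)=o(1)$ on $\Jj$, and then $X_t=\one+o(1)$ by \eqref{eq-dg}. Together with the Poincar\'e inequality, this shows that the bounded matrices $\tilde U_t,\tilde b_t,\tilde b_t'$ differ by $o(1)$ from $\EE_nU_t,\EE_nb_t,\EE_nb_t'$.

{\it Step 1: ladder equations.} Write $A\approx A'$ if $A-A'$ is $o(1)$ in norm after multiplication by $P_\Jj$ or $\Ups^\top$ on the left, and by $P_\Jj$ or $\Ups$ on the right. In a product of resolvents, expand the first factor by \eqref{eq-GB}, or by its complex conjugate, and integrate by parts. The second term in \eqref{eq-cov} always contributes $O_\ell(1/s_n)$. When the derivative hits the first factor, the result cancels the term with $m_j$ up to $\delta_j(t)=o(1)$. When it hits a later factor, a normalized trace appears, and we may replace this trace by its mean. With $G^\#$ standing for $G$ or $G^*$, we find successively
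\begin{gather}
\EE_nG\approx B,\qquad\EE_nG^\#P_kG\approx B^\#Y^\#B,\label{eq-lad2}\\
\EE_nGP_kGP_kG\approx BYBYB+BQB.\label{eq-lad3}
\end{gather}
Here $Y^\#=\sum_\Jj y_j^\#P_j$ and $Q=\sum_\Jj x_jP_j$ have the coefficients
\[
y_j^\#=\one_{j=k}+\lambda^2\rho_j\EE_n\av{G^\#P_kG}_j,\qquad
x_j=\lambda^2\rho_j\EE_n\av{GP_kGP_kG}_j ,
\]
and $Y$, with coefficients $y_j$, belongs to the choice $G^\#=G$. Taking normalized traces in \eqref{eq-lad2} and \eqref{eq-lad3} gives closed linear equations for these coefficients, with errors $o(1)$.

{\it Step 2: the terms without conjugation.} On $\{n+1,\dots,k\}$ the sequence $y_j-\one_{j=k}$ solves the equation of Lemma~\ref{lem-stab} with $A=B$ and $f_j=\lambda^2\av{BP_kB}_j+o(1)$. The weights $e^{a|j-k|}$ give $|y_j|\le Ce^{-a|j-k|}+o(1)$. The sequence $x$ solves the same equation with
\[
f_j=\lambda^2\av{BYBYB}_j+o(1)=O(e^{-2a|j-k|})+o(1).
\]
So it obeys the same bound as $y$. With \eqref{eq-source} we conclude that
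\[
\|\EE_nb_t\|+\|\EE_nb_t'\|\le Ce^{-a(k-n)}+o(1).
\]
This proves the first assertion.

{\it Step 3: the classical network.} Pass to a subsequence along which, for all $i,j\ge1$, the limits
\[
T_{ij}=\lim\lambda^2s_{n+i}^{-1}\|B_{n+i,n+j}\|_2^2,\qquad
u_j=\lim\Ups^\top B^*P_{n+j}B\Ups
\]
exist. The kernel $T$ is symmetric, $T_{ij}\le Ce^{-2a_0|i-j|}$, and $\|u_j\|\le Ce^{-2a_0j}$. By \eqref{eq-Gamma}, and since $\Delta_n\to0$ and $m_{n+j}\to m(E)$,
\begin{equation}\label{eq-sums}
\sum_jT_{ij}\le1,\qquad\im w\sum_ju_j\le\one,
\end{equation}
with equalities if $\eta=0$. Lemma~\ref{lem-apriori}(ii) and $\|B_{ii}\|_2^2\ge s_i|\av B_i|^2$ give $T_{i,i+1}\ge c$. Comparing $B$ with $G^0(w)$ by \eqref{eq-cut}, with $\chi=P_{>n+1}$, and using (A2), we get
\[
|T_{ij}-\lambda^2\tau_{i-j}(w)|\le Ce^{-a_0(i+j)} .
\]

Restrict $T$ to $\{1,\dots,\ell\}$. Its spectral radius is then less than one. Put $\Gg=(\one-T)^{-1}$, and let $\rho$ be the diagonal matrix with entries $\rho_{n+j}$. For $G^\#=G^*$ the ladder equation shows that
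\[
\EE_nU_t=\sum_{j=1}^\ell\xi_j(t)u_j+o(1),\qquad\xi(t)=(\one-\rho T)^{-1}e_{k-n},
\]
where $e_j$ are the standard basis vectors. Since $T$ is symmetric,
\[
\frac d{dt}\big[(\one-\rho T)^{-1}\rho\big]=\xi(t)\xi(t)^\top,\qquad\text{so}\qquad
\int_n^{n+\ell}\xi(t)\xi(t)^\top dt=\Gg .
\]
Consequently
\begin{equation}\label{eq-alpha}
\int_n^{n+\ell}\alpha_t\,dt=\frac{\lambda^2}4\sum_{i,j=1}^\ell\Gg_{ij}\big(\tr u_i\tr u_j+\tr(u_iu_j)\big)+o(1).
\end{equation}
Let $\eta=0$. Lemma~\ref{lem-walk} gives $\Gg_{ij}=\ell/D+O(j+\sqrt{i\ell})$, where $D=\frac12\lambda^2\sum j^2\tau_j(w)$. By \eqref{eq-sums}, the right side of \eqref{eq-alpha} equals
\[
\frac{\lambda^2\ell\,(q^2+q)}{4D(\im w)^2}+O(\sqrt\ell)=\ell\gamma_q+O(\sqrt\ell).
\]
If $\eta>0$ and $q=1$, increase the diagonal of $T$ until the row sums in \eqref{eq-sums} equal one. This increases every entry of $\Gg$. Since $u_j\ge0$, the same computation gives the upper bound.
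\end{proof}

Put $R_t=R_{\lceil t\rceil}$ and $s_\infty=\lim s_n\le\infty$.

\begin{prop}\label{prop-law}
Let $z=E\in J$ and $R_n\to\infty$. For every $\varepsilon>0$ there is $s_*$ such that, if $s_\infty\ge s_*$, then almost surely
\[
\limsup_{t\to\infty}\Big|\frac{\log\det X_t}{R_t}+\gamma_q\Big|\le\varepsilon .
\]
\end{prop}

\begin{proof}
For non-negative sequences put $\Av(\zeta_n)=\limsup_NR_N^{-1}\sum_{n\le N}\zeta_n/s_n$. Take $\zeta_n=s_n^2\Delta_n^2$. Proposition~\ref{prop-contr} gives $\EE_n\zeta_{n+\ell_0}\le\frac34\zeta_n+C$ for large $n$. Since $s_n$ is non-decreasing, \eqref{eq-mom} and Lemma~\ref{lem-LLN} show that almost surely
\[
\sum_{n\le N}\frac{\zeta_n}{s_n}\le\sum_{n\le N}\frac{\zeta_{n+\ell_0}}{s_n}+O(1)
\le\frac34\sum_{n\le N}\frac{\zeta_n}{s_n}+CR_N+o(R_N).
\]
Hence $\Av(\zeta_n)\le C$. It follows that $\Av(\Delta_n)\le C/s_\infty$. By Lemmas~\ref{lem-delta} and \ref{lem-LLN} it also follows that $\Av\big(\int_n^{n+1}s_k^2|\delta_k|^2dt\big)\le C$.

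For a bounded function $f$ and fixed $\ell$, (A1) gives
\begin{equation}\label{eq-slide}
\int_{t_0}^N\frac{f(t)}{s_k}\,dt=\sum_{n=t_0}^N\frac1{\ell s_n}\int_n^{n+\ell}f(t)\,dt+o(R_N).
\end{equation}
Let $s_\infty\ge n(\ell)$. Apply \eqref{eq-slide} to $\alpha_t-\gamma_q$ and to $\beta_t$, and use Lemma~\ref{lem-LLN} and Proposition~\ref{prop-block}. With the Cauchy--Schwarz inequality for $\epsilon_t$ we obtain, almost surely,
\[
\limsup_N\frac1{R_N}\Big|\int_{t_0}^N\frac{\alpha_t+\epsilon_t-\gamma_q}{s_k}\,dt\Big|
\le\frac C{\sqrt\ell}+\frac{C_\ell}{\sqrt{s_\infty}} .
\]
The same estimates apply to non-integer upper limits. Finally $\Mm_t=o(R_t)$ almost surely, because its quadratic variation is at most $CR_t$. Insert this in \eqref{eq-logdet}, and choose first $\ell$ and then $s_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theo-growth}]
Let $\Ups$ be the unit vector at $o$. By Proposition~\ref{prop-law} it suffices to show $c\le X_n\Nn_n\le C$. Let $\phi$ be a competitor in the definition of $\Nn_n$. Green's formula gives
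\begin{equation}\label{eq-green}
1=\phi(o)=\phi^\top\big(W_{n+1}^\top-W_{n+1}\big)\Psi_n .
\end{equation}
With \eqref{eq-UF} this proves the lower bound. For the upper bound take
\[
\phi=G_n\overline{P_{>n}\Psi_n}\,/\,\|P_{>n}\Psi_n\|^2 .
\]
This is a competitor because $G_n=G_n^\top$. Lemma~\ref{lem-apriori} gives $\|P_{\ge n}\phi\|^2\le C/X_n$.
\end{proof}

\section{The criterion for absolutely continuous spectrum}

For $x\in\GG$ let $\mu_x$ be the spectral measure of $H$ at $x$, and let $g^x$ be its Stieltjes transform. The diagonal entry of $H$ at $x$ has a density and is independent of all other entries. Aronszajn--Donoghue theory and spectral averaging therefore give the following criteria; see \cite{SW} and \cite[Chapters~11 and 12]{Si}.

\begin{lemma}\label{lem-SW}
Let $O\subset\RR$ be open. Each hypothesis below is to hold almost surely for almost every $E\in O$, and each conclusion holds almost surely.
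\begin{enumerate}[{\rm (i)}]
\item If $\im g^x(E+i0)>0$, then $\mu_x$ is absolutely continuous on $O$.
\item If $\sup_{\eta>0}\eta^{-1}\im g^x(E+i\eta)<\infty$, then $\mu_x$ is pure point on $O$.
\item If this supremum is infinite, then $\mu_x$ has no atoms in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Theo-ac}]
It suffices to work on the interior of $J$. Fix $z\in\Zz\setminus\RR$. By Lemma~\ref{lem-delta} and \eqref{eq-mom}, $\delta_{n+1}(n+\ell)\to0$ in probability for each $\ell$. With \eqref{eq-CT} this gives $\av{(H-z)^{-1}}_n\to m(z)$ in probability. Hence, almost surely,
\[
\im m(z)\le\eta\,\dist(z,\spec H)^{-2}
\]
for a countable dense set of $z\in\Zz\setminus\RR$. This forces $J\subset\spec(H)$.

Next we show that $g_t(E)$ converges almost surely, for each $E\in J$ and each $\Ups$. By \eqref{eq-dg} and \eqref{eq-UF} it is enough that
\begin{equation}\label{eq-conv}
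\int_{t_0}^\infty\Big(\frac{\|X_t\|^2}{s_k}+\|X_t\|\Big(|\delta_k|+\frac1{s_k}\Big)\Big)dt<\infty .
\end{equation}
In case (i), \eqref{eq-mom} gives $\int(|\delta_k|+1/s_k)dt<\infty$ almost surely. By \eqref{eq-logdet}, $\log\det X_t$ has a finite limit. The same holds for each single column of $\Ups$, so $X_t$ is bounded. Thus \eqref{eq-conv} holds and $\lim X_t>0$. In case (ii), Proposition~\ref{prop-law}, applied to each column, gives $\|X_t\|=O(e^{-\gamma R_t/2})$. Since $\sum e^{-cR_n}/s_n<\infty$, \eqref{eq-conv} follows from \eqref{eq-mom}. Now $\lim X_t=0$.

We identify the limit. Let $g(z)=\Ups^\top(H-z)^{-1}\Ups$ and $v\in\RR^q$. The functions $(v^\top g_n(z)v+i)^{-1}$ are analytic and bounded by one on $\CC^+$. By \eqref{eq-CT} they converge there to $(v^\top g(z)v+i)^{-1}$. Hence their boundary values converge weak-$*$ in $L^\infty(\RR)$. For almost every $E\in J$ the boundary value of $g_n$ is $g_n(E)$, by Lemma~\ref{lem-apriori}(i). By Fubini's theorem, almost surely these values also converge almost everywhere on $J$. The two limits must agree. Therefore
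\[
\im g(E+i0)=\lim_tX_t(E)\qquad\text{for almost every }E\in J .
\]
In case (ii) this shows that no $\mu_x$ has an a.c.\ part in $J$. In case (i), Lemma~\ref{lem-SW}(i) applies to every $x$. If we take for $\Ups$ a basis of $\ell^2(S_j)$, we also see that the a.c.\ multiplicity is at least $s_j$ almost everywhere in $J$. Let $j\to\infty$.
\end{proof}

\section{Point spectrum and singular continuous spectrum}

In this section we prove Theorem~\ref{Theo-sing}. Let $\Ups$ be the unit vector at $x\in\GG$. We only use energies at which all $m_j(E+i0)$ exist. Note that $R_n/\log n\to1/\sigma$.

\begin{proof}[The region $\gamma>2\sigma$]
Let $z=E$ and put $Y_t=s_k^{-1}\|G_tP_k\|_2^2$. By symmetry of $G_t$, Lemma~\ref{lem-apriori} and \eqref{eq-UF},
\[
Y_t\le C+Cs_k^{-1}\tr(P_{<k}\im G_t).
\]
Each diagonal entry of $G_t(z)$ is a Herglotz function bounded by $1/\im z$. Hence the integral of its imaginary part over $\RR$ is at most $\pi$. There are at most $ks_k$ sites in the shells $j<k$, so $\int_JY_t\,dE\le C(1+t)$. Thus, for each $\varepsilon>0$ and almost every $E\in J$, almost surely
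\[
\int_{t_0}^\infty Y_t\,(1+t)^{-2-\varepsilon}dt<\infty .
\]
Choose $\nu>0$ with $(1-\nu)\gamma(E)>2\sigma$. Proposition~\ref{prop-law} then gives $\int Y_tX_t^{1-\nu}dt<\infty$.

By \eqref{eq-Ito} and \eqref{eq-UF}, the $\ell^2$-valued process $\Psi_t$ has total quadratic variation at most $C\int Y_tX_t\,dt<\infty$. The integrated norm of its drift is bounded by a constant times
\[
\int\Big(|\delta_k|+\frac1{s_k}\Big)\sqrt{s_kY_tX_t}\,dt
\le\Big(\int\frac{(1+s_k|\delta_k|)^2}{s_k}X_t^\nu\,dt\Big)^{1/2}
\Big(\int Y_tX_t^{1-\nu}dt\Big)^{1/2}.
\]
The first factor is finite by \eqref{eq-mom} and $X_t=O(e^{-\gamma R_t/2})$. So $\Psi_t$ converges in $\ell^2(\GG)$. Its limit $\psi$ solves $(H-E)\psi=\Ups$ and thus lies in the domain of $H$. Therefore
\[
\eta^{-1}\im g^x(E+i\eta)=\|(H-E-i\eta)^{-1}(H-E)\psi\|^2\le\|\psi\|^2 ,
\]
and Lemma~\ref{lem-SW}(ii) applies.
\end{proof}

\begin{proof}[The region $\gamma<2\sigma$]
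Here $\sigma>0$. By Theorem~\ref{Theo-ac}(ii) and Lemma~\ref{lem-SW}(iii), it suffices to prove that $\eta^{-1}\im g^x(E+i\eta)\to\infty$ in probability as $\eta\downarrow0$. Choose $\nu$ and $\varepsilon>0$ with
\[
\gamma(E)/\sigma<\nu,\qquad\nu(\tfrac12+\varepsilon)<1 .
\]
Put $z=E+i\eta$, $L=\lceil\eta^{-1/2}\rceil$ and $N=\lceil\eta^{-1/2-\varepsilon}\rceil$. We call an event likely if its probability tends to one as $\eta\downarrow0$.

{\it Step 1: $X_N\ge N^{-\nu}$ is likely.} We have $X_{t_0}(z)\to X_{t_0}(E)>0$. By \eqref{eq-slide}, Proposition~\ref{prop-block} and \eqref{eq-mom}, for each $\ell$,
\[
\EE\Big(\int_{t_0}^N\frac{\alpha_t+\epsilon_t-\gamma}{s_k}\,dt\Big)_+\le\big(C\ell^{-1/2}+o(1)\big)R_N .
\]
Also $\EE\Mm_N^2\le CR_N$. So \eqref{eq-logdet} gives $\log X_N\ge-(\gamma+o(1))R_N$ in probability, which proves the claim.

{\it Step 2: almost no flux reaches the shell $N$.} Put $\kappa_t=\eta s_k^{-1}\|G_tP_k\|_2^2$. By \eqref{eq-Gamma},
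\[
\av{G_t^*\Gamma_tG_t}_k=\im m_k+\im\delta_k-\kappa_t .
\]
Apply It\^o's formula to $\tr F_t=\tr\Psi_t^*\Gamma_t\Psi_t$, for a source with any number of columns. The derivative of $\Gamma_t$ contributes $-\lambda^2\im m_k\tr U_t$ to the drift. The second-order term contributes $\lambda^2\av{G_t^*\Gamma_tG_t}_k\tr U_t+O(\tr U_t/s_k)$. The terms linear in $d\Psi_t$ are controlled by $\|P_kG_t^*\Gamma_t\Psi_t\|_2^2\le C\tr F_t$. With \eqref{eq-UF} we get
\begin{equation}\label{eq-flux}
d\log\tr F_t=d\Mm_t'-c_t\kappa_t\,dt+O\big(|\delta_k|+1/s_k\big)dt,\qquad c\le c_t\le C .
\end{equation}
The quadratic variation of the martingale $\Mm'$ grows at rate at most $C/s_k$. None of these constants depends on the number of columns.

For $N/2\le j\le N$ and $t\ge j$, let $f_j(t)$ be $\tr F_t$ for the source given by the standard basis of $\ell^2(S_j)$. By \eqref{eq-UF},
\begin{equation}\label{eq-kappa}
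f_j(j)\ge cs_j\,|m_j+\delta_j(j)|^2,\qquad
\kappa_t\ge\frac{c\,\eta}{s_k}\sum_{N/2\le j\le t}f_j(t)\quad(t\le N).
\end{equation}
In this range $s_j$ is comparable to $N$, and $L/N\le C\eta^\varepsilon$. Use \eqref{eq-mom} with large $p$, the Burkholder inequality and a union bound. They show that the following is likely to hold simultaneously for all these $j$: one has $f_j(j)\ge cN$, and on $[j,j+2L]$ the martingale and error terms in \eqref{eq-flux} change $\log f_j$ by at most one.

Assume this event and consider an integer interval $[i,i+2L]\subset[N/2,N]$. Suppose that the integral of $\kappa_t$ over it is at most one. Then \eqref{eq-flux} gives $f_j(t)\ge cN$ for $i\le j\le i+L\le t\le i+2L$. By \eqref{eq-kappa}, $\kappa_t\ge c\eta L$ on the second half of the interval, so the integral is at least $c\eta L^2\ge c$. Thus the integral is bounded below in every case. Summing over disjoint intervals gives
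\[
\int_{N/2}^N\kappa_t\,dt\ge c\,\eta^{-\varepsilon}.
\]
Now apply \eqref{eq-flux} to the source at $x$. Its martingale and error terms on $[t_0,N]$ are $O(\log N)$ in $L^1$, and $F_{t_0}\le X_{t_0}$. Hence $F_N\le\exp(-c\eta^{-\varepsilon})$ is likely.

{\it Step 3: conclusion.} Identity \eqref{eq-cut} with $\chi=P_{\le N}$, together with \eqref{eq-UF}, gives
\[
|g^x(z)-g_N(z)|\le C\eta^{-1}F_N^{1/2}.
\]
By Steps 1 and 2, $\im g^x(z)\ge\frac12N^{-\nu}$ is likely. By the choice of $\nu$ and $\varepsilon$, $N^{-\nu}/\eta\to\infty$.
\end{proof}

\section{Application to the models}

For the stair-like graph, $-W_n$ is an isometry. For fixed $\ell$, the fraction of the wires through $S_k$ that start at least $\ell$ shells earlier is $s_{k-\ell}/s_k\to1$. So (A1) and (A2) hold, and the limits are those of the free operator on $\ZZ$. With $w=-2\cosh(r-i\theta)$ they are
\[
m^0(w)=\frac1{2\sinh(r-i\theta)},\qquad\tau_j(w)=|m^0(w)|^2e^{-2r|j|}.
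\]
The imaginary and real parts of $E=w-\lambda^2m^0(w)$ give the first two identities in \eqref{eq-explicit}. Moreover $\lambda^2\sum\tau_j=\lambda^2\im m/\im w=1$, and therefore $\lambda^2\sum j^2\tau_j=1/(2\sinh^2r)$. Since $\im w=2\sinh r\sin\theta$, the third identity follows.

\begin{proof}[Proof of Theorem~\ref{Theo-strip}]
Let $\Phi_n$ be the $s\times s$ matrix solution of the eigenvalue equation with $\Phi_{-1}=0$ and $\Phi_0=\one$. Put $D_n=\Phi_{n+1}^\top\Phi_{n+1}+\Phi_n^\top\Phi_n$. Let $\mathbf X_n$ be the matrix $X_n$ for the standard basis of $\ell^2(S_0)$. In Lemma~\ref{lem-apriori}(ii), $\Theta_{n+1}$ is now a scalar $\zeta$ with $|\zeta|\le C$ and $\im\zeta\ge c$. Green's formula \eqref{eq-green} gives
\[
(\Phi_{n+1}-\zeta\Phi_n)^\top\,P_nG_nP_0=\one .
\]
Since $\Phi_{n+1}^\top\Phi_n$ is symmetric, $(\Phi_{n+1}-\zeta\Phi_n)^\top(\Phi_{n+1}-\bar\zeta\Phi_n)$ lies between $cD_n$ and $CD_n$. By \eqref{eq-UF}, so does $\mathbf X_n^{-1}$.

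Let $\Ups$ consist of the first $q<s$ basis vectors, so that $X_n$ is the upper left corner of $\mathbf X_n$. Let $D_n'$ be the lower right corner of $D_n$ of size $s-q$. Jacobi's identity for complementary minors gives, for fixed $s$,
\[
\log\det X_n=\log\det D_n'-\log\det D_n+O(1).
\]
The two determinants are the squared volumes of the images of fixed isotropic frames, of dimensions $s-q$ and $s$, under the product of transfer matrices.

Quotients of two transfer matrices give all upper and lower block unipotent symplectic matrices. So the support of their law generates ${\rm Sp}(2s,\RR)$. This group acts strongly irreducibly on the span of the isotropic $p$-vectors. By Furstenberg's theory \cite[Part~A, Chapters~III and IV]{BL}, the volume of any fixed isotropic $p$-frame then grows almost surely at the rate given by the sum of the $p$ largest exponents. Hence
\[
\lim_nn^{-1}\log\det X_n=-2(L_1+\dots+L_q).
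\]
Here $R_n=(n+1)/s$, and $s_*$ in Proposition~\ref{prop-law} does not depend on the width. Thus $2s(L_1+\dots+L_q)\to\gamma_q$ as $s\to\infty$. Taking differences in $q$ gives $sL_j\to j\gamma(E)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theo-Zd}]
Every $x\in S_{n-1}$ has a neighbor in $S_n$ that is adjacent to no other point of $S_{n-1}$. Also $s_n=(2n+1)^d-(2n-1)^d$ for $n\ge1$. This gives (A1) with $c_0=1$. All but a vanishing fraction of the points of $S_k$ are far from the boundary of their face of the cube. Since $G^0(w)$ decays exponentially, (A2) holds with
\[
\tau_j(w)=\sum_{x:\,x_1=j}|G^0(w)(0,x)|^2 .
\]
Plancherel's theorem gives \eqref{eq-Zd}. For $d\ge3$ the series $\sum1/s_n$ converges, and for $d=2$ we have $\sigma=8$. So Theorems~\ref{Theo-ac} and \ref{Theo-sing} apply.

Let $d=2$. Taking imaginary parts in \eqref{eq-m} and using Fatou's lemma gives, for every real $E$,
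\[
\lambda^2\int|e(p)-w|^{-2}\frac{dp}{(2\pi)^2}\le1,\qquad|w-E|\le\lambda .
\]
Since $\im w\le|e(p)-w|$, formula \eqref{eq-Zd} yields $\gamma\ge\lambda^2/4$ on $I$. This exceeds $16$ for $\lambda>8$. Now fix $E\in(-4,4)$. The integral above diverges for real $w\in(-4,4)$, so $E\in I$ for small $\lambda$. As $\lambda\to0$ we have $w\to E$, and the right side of \eqref{eq-Zd} is at least $c_E/\im w$. Hence $\gamma(E)\to0$.
\end{proof}

\appendix

\section{A random walk estimate}

\begin{lemma}\label{lem-walk}
Let $(T_{ij})_{i,j\ge1}$ be symmetric and stochastic, and let $(p_j)_{j\in\ZZ}$ be an even sequence. Suppose that $T_{i,i+1}\ge c$ and that, for $i\ne j$,
\[
T_{ij}\le Ce^{-c|i-j|},\qquad|T_{ij}-p_{i-j}|\le Ce^{-c(i+j)} .
\]
Put $D=\sum_{j>0}j^2p_j$. Let $\Gg$ be the inverse of the restriction of $\Ll=\one-T$ to $\{1,\dots,\ell\}$. Then
\[
\Gg_{ij}=\ell/D+O\big(j+\sqrt{i\ell}\,\big),
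\]
with a constant depending only on $c$ and $C$.
\end{lemma}

\begin{proof}
Let $\phi_i=\Gg_{ij}$, extended by zero for $i>\ell$. Then
\[
\phi_j=\langle\phi,\Ll\phi\rangle\ge c\sum_i(\phi_{i+1}-\phi_i)^2\ge c\,\phi_j^2/\ell .
\]
Hence $\phi_j\le C\ell$, and $|\phi_i-\phi_{i'}|\le C\sqrt{\ell|i-i'|}$ for all $i,i'$.

Let $h_i=(\ell+1-i)_+$, so that $h_j=\langle\phi,\Ll h\rangle$. For $i\le\ell$,
\[
(\Ll h)_i=f_i+O(e^{-c'(\ell-i)}),\qquad f_i=\sum_{i'}T_{ii'}(i'-i).
\]
Since $p$ is even, $f_i=O(e^{-c'i})$. Since $T$ is symmetric,
\[
\sum_if_i=\lim_{K\to\infty}\sum_{i\le K<i'}T_{ii'}(i'-i)=D\ge c .
\]
In the sum against $f$ compare $\phi_i$ with $\phi_1$, and in the remainder compare it with $\phi_{\ell+1}=0$. This gives $\ell+1-j=D\phi_1+O(\sqrt\ell)$. Finally $\phi_i=\phi_1+O(\sqrt{i\ell})$.
\end{proof}

\section{A weighted law of large numbers}

\begin{lemma}\label{lem-LLN}
Let $R_n\to\infty$ and fix $\ell$. If $\zeta_n$ is $\Ff_{n+\ell}$-measurable and $\sup_n\EE\zeta_n^2<\infty$, then almost surely
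\[
\sum_{n\le N}\frac{\zeta_n-\EE_n\zeta_n}{s_n}=o(R_N).
\]
\end{lemma}

\begin{proof}
Along each residue class modulo $\ell$, the numerators are martingale differences. Moreover
\[
\sum_{n\ge1}(s_nR_n)^{-2}\le\sum_{n\ge1}(R_n-R_{n-1})R_n^{-2}<\infty .
\]
So $\sum_n(\zeta_n-\EE_n\zeta_n)/(s_nR_n)$ converges almost surely, and Kronecker's lemma applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BdR} S. Bachmann and W. De Roeck, {\it From the Anderson model on a strip to the DMPK equation and random matrix theory}, J. Stat. Phys. {\bf139} (2010).

\bibitem{BST} B. Berm\'udez-C\'ardenas, C. Sadel and A. Taarabt, {\it Multiplicity criteria for the absolutely continuous spectrum of finite hopping Hermitian operators}, arXiv:2611.24407.

\bibitem{Bi} P. Biane, {\it On the free convolution with a semi-circular distribution}, Indiana Univ. Math. J. {\bf46} (1997).

\bibitem{BL} P. Bougerol and J. Lacroix, {\it Products of Random Matrices with Applications to Schr\"odinger Operators}, Birkh\"auser, 1985.

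\bibitem{Do} O. N. Dorokhov, {\it Electron localization in a multichannel conductor}, Sov. Phys. JETP {\bf58} (1983).

\bibitem{Dr} R. Drogin, {\it Localization of one-dimensional random band matrices}, arXiv preprint, 2025.

\bibitem{EL} K. B. Efetov and A. I. Larkin, {\it Kinetics of a quantum particle in a long metallic wire}, Sov. Phys. JETP {\bf58} (1983).

\bibitem{ER} L. Erd\H os and V. Riabov, {\it The zigzag strategy for random band matrices}, arXiv preprint, 2025.

\bibitem{FHS} R. Froese, D. Hasler and W. Spitzer, {\it On the AC spectrum of one-dimensional random Schr\"odinger operators with matrix-valued potentials}, arXiv:0912.0294.

\bibitem{FM} Y. V. Fyodorov and A. D. Mirlin, {\it Scaling properties of localization in random band matrices: a $\sigma$-model approach}, Phys. Rev. Lett. {\bf67} (1991).

\bibitem{GS} H. Gonz\'alez and C. Sadel, {\it Absolutely continuous spectrum for Schr\"odinger operators with random decaying matrix potentials on the strip}, arXiv:2202.02936.

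\bibitem{Gr} A. Grabsch, {\it Exact Lyapunov spectrum and localization length of the multichannel disordered Schr\"odinger equation}, arXiv:2611.34455.

\bibitem{HRS} J. W. Helton, R. Rashidi Far and R. Speicher, {\it Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints}, Int. Math. Res. Not. (2007).

\bibitem{KLS} A. Kiselev, Y. Last and B. Simon, {\it Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. {\bf194} (1998).

\bibitem{Kl} A. Klein, {\it Extended states in the Anderson model on the Bethe lattice}, Adv. Math. {\bf133} (1998).

\bibitem{OA3} OpenAI, {\it Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three}, preprint, github.com/openai/math, 2026.

\bibitem{OA2} OpenAI, {\it Pure-point spectrum for the two-dimensional Anderson model at every positive disorder}, preprint, github.com/openai/math, 2026.

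\bibitem{RSB} R. R\"omer and H. Schulz-Baldes, {\it The random phase property and the Lyapunov spectrum for disordered multi-channel systems}, J. Stat. Phys. {\bf140} (2010).

\bibitem{Sab} C. Sabot, {\it On a strange similarity between the $H^{2|2}$-model and the Anderson model with Cauchy potential}, arXiv:2611.27863.

\bibitem{Sa-AT} C. Sadel, {\it Anderson transition at two-dimensional growth rate on antitrees and spectral theory for operators with one propagating channel}, Ann. Henri Poincar\'e {\bf17} (2016), 1631--1675.

\bibitem{Sa-Tr} C. Sadel, {\it Transfer matrices for discrete Hermitian operators and absolutely continuous spectrum}, J. Funct. Anal. {\bf281} (2021); arXiv:1903.10114.

\bibitem{SSB} C. Sadel and H. Schulz-Baldes, {\it Random Lie group actions on compact manifolds: a perturbative analysis}, Ann. Probab. {\bf38} (2010).

\bibitem{Si} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

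\bibitem{SW} B. Simon and T. Wolff, {\it Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. {\bf39} (1986).

\bibitem{vSW} P. von Soosten and S. Warzel, {\it Random characteristics for Wigner matrices}, Electron. Commun. Probab. {\bf24} (2019).

\bibitem{YY} H.-T. Yau and J. Yin, {\it Delocalization of one-dimensional random band matrices}, arXiv:2501.01718.

\bibitem{Yin} J. Yin, {\it The localization scale of the block Anderson model in one dimension at arbitrary coupling and volume}, arXiv:2611.09776.

\end{thebibliography}

\end{document}
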